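\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\OA{\mathrm{OA}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\U{\mathcal{U}}
\def\spn#1{\langle #1\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{The Number of Large Sets of Mutually Orthogonal Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When $n$ is a power of $4$, we show that there are at least
$2^{n^2/4-O(n\log n)}$ inequivalent sets of $n/2-1$ mutually orthogonal Latin
squares (MOLS) of order $n$. They all come from one set, in which about
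$n^2/4$ symbol cycles can be switched independently without loss of
orthogonality. No larger set of MOLS admits even one non-trivial switch of
this kind. We also prove that the number of lists of $m$ MOLS of order $n$ is
$\exp(n^{2+o(1)})$ for every $1\le m\le n-1$ when $n$ is a power of $2$, and
for $1\le m\le n^{1/33}-2$ when $n$ is arbitrary. In these ranges the upper
bound of Boyadzhiyska, Das and Szab\'o is therefore tight up to logarithmic
factors in the exponent.

Franceti\'c, Herke and Wanless asked whether the parity of an orthogonal array
$\OA(k,n)$ obeys undiscovered restrictions when $k$ is comparable to $n$. We
show that there is no further linear restriction when $n$ is a power of $64$
and $k\le n/8+1$. For every fixed $s$ we also find parameters with $k$
proportional to $n$ for which the parity carries $\Omega(n\log^s n)$ bits of
information.
\end{abstract}

\section{Introduction}\label{s:intro}

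This paper investigates how much freedom remains in a set of mutually
orthogonal Latin squares (MOLS) when the number of squares is proportional to
their order. It is convenient to work with arrays. An \emph{orthogonal array}
$\OA(k,n)$ has $n^2$ rows and $k$ columns, takes its entries from an alphabet
$\Lambda$ of size $n$, and has no two rows that agree in more than one column.
If its first two columns are used as coordinates, then the others form a list
of $k-2$ MOLS of order $n$, and every such list arises in this way. We always
assume that $3\le k\le n+1$. The case $k=n+1$ corresponds to a projective
plane.

Two orthogonal arrays are \emph{isomorphic} if they differ only by permutations
of the rows, of the columns, and of the symbols within each column. The
associated sets of MOLS are then \emph{equivalent}. Let $\I(k,n)$ be the number
of isomorphism classes of $\OA(k,n)$, and let $\LL(m,n)$ be the number of lists
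of $m$ MOLS of order $n$.

Early bounds on these numbers were given by Donovan and Grannell \cite{DG13}
and by Potapov \cite{Pot18}. For fixed $m$, the work of Luria \cite{Lur17} and
Keevash \cite{Kee18} determines $\log\LL(m,n)$ asymptotically. Boyadzhiyska,
Das and Szab\'o \cite{BDS20} allowed $m$ to grow. Their results give
\begin{equation}\label{e:upper}
\log\I(m+2,n)\le\log\LL(m,n)=O(n^2\log^3n)
\end{equation}
uniformly in $m$, and they asked for corresponding lower bounds.

The usual sources of examples give little when $k$ is large. Renaming symbols
turns one list into $(n!)^m$ lists, but these are all equivalent. Replacing a
subarray by another subarray is very productive, but an $\OA(k,n)$ has no
proper subarray of order at least $2$ once $k>\sqrt n+1$. Arrays defined by $k$
subspaces of a vector space exist for larger $k$, but they fall into only
$\exp(O(k\log^2n))$ isomorphism classes. Trades that preserve orthogonality
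were studied for prime orders in \cite{CDD17}. We know of no earlier
construction that gives as many as $\exp(n^{1+\varepsilon})$ non-isomorphic
arrays with $k$ proportional to $n$.

The same range of $k$ arises in the study of parity. Franceti\'c, Herke and
Wanless \cite{FHW18}, building on Glynn and Byatt \cite{GB12}, attach a vector
of parities to each $\OA(k,n)$. They find linear relations which leave
$2^{\binom k2-1}$ \emph{plausible} values for this vector, and additional
linear relations when $k=n+1$. They ask whether other restrictions exist,
particularly when $k$ is comparable to $n$. If large orthogonal arrays were as
scarce as the known examples suggest, then there would have to be such
restrictions, simply because there would be fewer arrays than plausible
parities.

We show that large orthogonal arrays are not scarce at all. Our main result is
that
\begin{equation}\label{e:main}
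\I(n/2+1,n)\ge 2^{n^2/4-O(n\log n)}\qquad\text{when $n$ is a power of $4$.}
\end{equation}
Up to a logarithmic factor, the equivalence class of half a complete set of
MOLS can thus hold as much information as an unrestricted Latin square.

The proof combines two classical objects. One is cycle switching in Latin
squares, for which see \cite{Wan04}. The other is the orthogonal spread
associated with a Kerdock set \cite{CCKS97,Dye77,Kan82,Ker72}. The new point is
that a quadratic form makes switches in different squares compatible with each
other. There is a continuous precedent in the work of Goyeneche and G\'omez
\cite{GG15}, who introduced many free parameters into sets of real mutually
unbiased bases.

In \S\ref{s:switch} we describe the switching method. In \S\ref{s:count} we
prove \eqref{e:main}, and show that the exponent $2$ in \eqref{e:upper} is
correct for a wide range of parameters. In \S\ref{s:planes} we show that the
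arrays counted in \eqref{e:main} are maximal for $n\ge64$, and that $n/2+1$ is
the exact limit for cycle switching. In \S\ref{s:parity} we use a
multiplicative version of the method to alter parities when $k$ is
proportional to $n$.

\section{Switching in orthogonal arrays}\label{s:switch}

We write $[a,b]$ for $\{a,a+1,\dots,b\}$. Throughout, $K$ is the field of order
$r$ and $E$ is a vector space over $K$ with $n^2$ elements. The span of
$v\in E$ is denoted by $\spn v$. A \emph{partial spread} is a list
$\U=[U_1,\dots,U_k]$ of subspaces of $E$, each of size $n$, such that
$U_i\cap U_j=0$ for $i\ne j$.

Let $A(\U)$ be the array with rows indexed by $E$ whose entry in row $e$ and
column $j$ is the coset $e+U_j$. Rows $e$ and $e'$ agree in column $j$ exactly
when $e-e'\in U_j$. Hence $A(\U)$ is an $\OA(k,n)$, once each quotient $E/U_j$
has been identified with $\Lambda$.

\subsection{Level functions}

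We will divide the rows into levels and rename the symbols differently on each
level. The next definition gives the condition under which this is safe.

\begin{definition}[Level function]
Let $\U$ be a partial spread and let $0\ne v\in E$. A linear map
$\phi:E\to Z$ is a \emph{level function} for $(\U,v)$ if it vanishes on
$(U_i+\spn v)\cap(U_j+\spn v)$ whenever $i\ne j$. We call $\phi(e)$ the
\emph{level} of row $e$.
\end{definition}

We say that a permutation of $E/U_j$ is \emph{local} if it sends each symbol
$e+U_j$ to a symbol $e+\alpha v+U_j$, where $\alpha\in K$ may depend on the
symbol. If $v\notin U_j$, then the symbols fall into $n/r$ classes of size $r$
which a local permutation permutes separately. In that case there are
$(r!)^{n/r}$ local permutations.

\begin{lemma}\label{l:switch}
Let $\phi:E\to Z$ be a level function for $(\U,v)$. For each $j\in[1,k]$ and
$z\in Z$, choose any local permutation $\gamma_{j,z}$ of $E/U_j$. Then the
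array with entry
\[
\gamma_{j,\phi(e)}(e+U_j)
\]
in row $e$ and column $j$ is an $\OA(k,n)$.
\end{lemma}

\begin{proof}
Suppose that rows $e$ and $e'$ agree in distinct columns $i$ and $j$. As the
permutations are local, $e-e'$ lies in both $U_i+\spn v$ and $U_j+\spn v$.
Hence $\phi(e)=\phi(e')$, and so the same permutations were applied to both
rows. It follows that $e-e'\in U_i\cap U_j=0$.
\end{proof}

Next we check that very few of the resulting arrays can be isomorphic to each
other.

\begin{lemma}\label{l:count}
Let $\phi:E\to Z$ be a level function for $(\U,v)$. Suppose that $v\notin U_j$
and $\phi(U_j)=Z$ for all $j\in[3,k]$, and put
\[
N=(r!)^{(k-2)(|Z|-1)n/r}.
\]
Then $\LL(k-2,n)\ge N$, and the arrays in Lemma~$\ref{l:switch}$ represent at
least $N/\big(k!\,(n!)^2\big)$ isomorphism classes.
\end{lemma}

\begin{proof}
Take $\gamma_{j,z}$ to be the identity whenever $j\le2$ or $z=0$. There are $N$
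ways to choose the other permutations, and all $N$ resulting arrays have the
same first two columns.

Each column partitions $E$, by grouping rows with equal entries. Let $j\ge3$.
Since $\phi(U_j)=Z$, every coset $C$ of $U_j$ contains rows of every level. The
rows of level $z$ in $C$ are grouped with the rows of level $0$ in
$\gamma_{j,z}(C)$, and with no other rows of level $0$. So the partition
determines every $\gamma_{j,z}$. Our $N$ arrays therefore give $N$ different
lists of partitions, and in particular $N$ different lists of MOLS.

Now fix one of the arrays and consider an isomorphism from it to another. There
are at most $k!\,(n!)^2$ choices for the column permutation and for the symbol
permutations that produce the first two columns. These choices force the row
permutation, because the first two columns of the image are prescribed. The
other symbol permutations do not affect the partitions. Hence an isomorphism
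class contains at most $k!\,(n!)^2$ of our arrays.
\end{proof}

\subsection{Quadratic forms}

A level function must satisfy a condition for each of the $\binom k2$ pairs of
columns, while $E$ has dimension only $O(\log n)$. A quadratic form lets us
meet all of these conditions at once.

Let $Q$ be a quadratic form on $E$ whose polar form
$B(e,f)=Q(e+f)-Q(e)-Q(f)$ is non-degenerate. A partial spread is
\emph{orthogonal} if $Q$ vanishes on each of its members. In that case $B$
vanishes on $U_j\times U_j$ for each $j$.

\begin{lemma}\label{l:quad}
Let $\U$ be an orthogonal partial spread and let $0\ne v\in U_1$. Then
$\phi(e)=B(v,e)$ is a level function for $(\U,v)$. Moreover, $v\notin U_j$ and
$\phi(U_j)=K$ for all $j\in[2,k]$.
\end{lemma}

\begin{proof}
Suppose that $d=u_i+\alpha v=u_j+\beta v$, where $u_i\in U_i$, $u_j\in U_j$ and
$i\ne j$. Since $Q(u_i)=Q(v)=B(v,v)=0$, we have
$Q(d)=\alpha B(v,u_i)=\alpha\phi(d)$. In the same way $Q(d)=\beta\phi(d)$. If
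$\alpha\ne\beta$, this gives $\phi(d)=0$. If $\alpha=\beta$, then
$u_i=u_j\in U_i\cap U_j=0$, so $d=\alpha v$ and again $\phi(d)=0$.

For $j\ge2$ we have $E=U_1\oplus U_j$, so $v\notin U_j$. The functional $\phi$
is non-zero and vanishes on $U_1$, so it does not vanish on $U_j$.
\end{proof}

When $r=2$ the construction is especially simple. There are two levels, and in
each column other than the first the symbols are matched into $n/2$ pairs. For
every such column and every pair, we may decide independently whether to
interchange the two symbols on the rows of level $1$.

\section{How many orthogonal arrays are there?}\label{s:count}

Both constructions in this section take $E=V\times V$, where $|V|=n$. Given
linear maps $M_a:V\to V$ whose pairwise differences are invertible, the
subspaces
\begin{equation}\label{e:spread}
V\times0\qquad\text{and}\qquad\{(M_az,z):z\in V\}
\end{equation}
form a partial spread. We always take $U_1=V\times0$.

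\subsection{Arrays from Kerdock sets}

The following lemma is classical \cite{Dye77,Kan82}, and for $r=2$ it underlies
the Kerdock codes \cite{CCKS97,Ker72}. We include the short verification.

\begin{lemma}\label{l:kerdock}
Let $n=r^D$, where $r$ is a power of $2$ and $D\ge2$ is even. Then there is an
orthogonal partial spread over $K$ with $n/r+1$ members. Every zero of $Q$ lies
in one of these members.
\end{lemma}

\begin{proof}
Let $F$ be the field of order $r^{D-1}$ and let $T:F\to K$ be the trace. As
$D-1$ is odd, $T$ fixes each element of $K$. Give $V=F\times K$ the
non-degenerate bilinear form $(y,\eta)\cdot(y',\eta')=T(yy')+\eta\eta'$, and
define $Q(x,z)=x\cdot z$ on $V\times V$. For $a\in F$, let
\[
M_a(y,\eta)=\big(a^2y+aT(ay)+a\eta,\;T(ay)\big).
\]
Then
\[
M_a(y,\eta)\cdot(y,\eta)=T(a^2y^2)+T(ay)^2+2\eta T(ay)=0,
\]
so $Q$ vanishes on all the subspaces in \eqref{e:spread}.

Suppose that $M_a(y,\eta)=M_b(y,\eta)$ with $a\ne b$. The second coordinates
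show that $T(ay)$ and $T(by)$ have a common value $t$. The first coordinates
then give $(a+b)y=t+\eta$. Taking traces, $0=t+\eta$. Hence $y=0$, so $t=0$ and
$\eta=0$. Thus $M_a-M_b$ is invertible.

Finally, $Q$ has $n+(n-1)n/r$ zeros. This equals $1+(n/r+1)(n-1)$, which is the
number of vectors covered by the partial spread.
\end{proof}

\begin{theorem}\label{t:main}
Let $n=r^D$, where $r$ is a power of $2$ and $D\ge2$ is even. For
$3\le k\le n/r+1$,
\[
\I(k,n)\ge\frac{(r!)^{(k-2)(r-1)n/r}}{k!\,(n!)^2}.
\]
In particular,
\begin{itemize}
\item[(i)] $\I(n/2+1,n)\ge2^{n^2/4-O(n\log n)}$ when $n$ is a power of $4$, and
\item[(ii)] $\I(n^{1-1/D}+1,n)\ge n^{(1/D-o(1))n^2}$ when $D$ is fixed and
$r\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the first $k$ members of the partial spread in Lemma~\ref{l:kerdock}, and
apply Lemmas~\ref{l:quad} and~\ref{l:count} with $Z=K$. The denominator is
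$\exp(O(n\log n))$. Part (i) is the case $r=2$, and part (ii) follows from
$\log(r!)=(1-o(1))\,r\log r$.
\end{proof}

For example, there are more than $2^{277}$ inequivalent sets of $31$ MOLS of
order $64$. There are at most $n^{n^2}$ Latin squares of order $n$, so in (ii)
the number of arrays is at least a fixed power of the number of all Latin
squares.

\subsection{Other parameters}

Lemma~\ref{l:kerdock} requires $n$ to be a square. At the cost of a constant
factor, a related construction handles all powers of $2$. It also provides more
levels when there are fewer columns, so that the total number of switches stays
quadratic in $n$.

\begin{theorem}\label{t:alltwo}
Let $n$ be a power of $2$ and let $3\le k\le n/4+1$. Then
\[
\LL(k-2,n)\ge2^{n^2/16}\qquad\text{and}\qquad
\I(k,n)\ge2^{n^2/16-O(n\log n)}.
\]
\end{theorem}

\begin{proof}
We work over $K=\F_2$. Let $q$ be the least power of $2$ with $q\ge k-1$. Then
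$2\le q\le n/4$ and $q/2\le k-2$. Write $n=q^hw$, where $h\ge1$ and
$2\le w\le q$. Let $Y=\F_q^h$, let $W$ be an $\F_2$-subspace of $Y$ of size
$w$, and let $P:Y\to W$ be an $\F_2$-linear map that fixes each element of $W$.
Put $V=Y\times W$ and, for $a\in\F_q$, define
\[
M_a(y,\eta)=\big(a^2y+a\eta,\;P(ay)\big).
\]
Suppose that $a\ne b$ and $(M_a-M_b)(y,\eta)=(0,\xi)$. Since
$a^2+b^2=(a+b)^2$, the first coordinate gives $(a+b)y=\eta$. The second then
gives $\xi=P(\eta)=\eta$. So
\begin{equation}\label{e:solve}
(y,\eta)=\big((a+b)^{-1}\xi,\;\xi\big).
\end{equation}
The case $\xi=0$ shows that \eqref{e:spread} is a partial spread. Let $\U$
consist of $U_1$ and $k-1$ of its other members.

Choose $0\ne\omega\in W$ and let $v=\big((0,\omega),0\big)\in U_1$. Define
$Z=(Y/\F_q\omega)\times(W/\F_2\omega)$ and
\[
\phi\big(x,(y,\eta)\big)=(y+\F_q\omega,\;\eta+\F_2\omega).
\]
This map vanishes on $U_1+\spn v=U_1$. If $(x,z)$ lies in $U_i+\spn v$ and in
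$U_j+\spn v$, where $i,j\ge2$ are distinct, then
$(M_a-M_b)z\in\{0,(0,\omega)\}$ for some $a\ne b$. By \eqref{e:solve},
$\phi(x,z)=0$. Hence $\phi$ is a level function. Clearly $v\notin U_j$ and
$\phi(U_j)=Z$ for $j\ge2$. Since $|Z|=n/(2q)\ge2$, Lemma~\ref{l:count} applies
with
\[
\log_2N=(k-2)(|Z|-1)\frac n2\ge\frac q2\cdot\frac n{4q}\cdot\frac n2
=\frac{n^2}{16}.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:lists}
If $n\ge8$ is a power of $2$, then for every $m\in[1,n-1]$,
\[
2^{n^2/16}\le\LL(m,n)\le\exp\big(O(n^2\log^3n)\big).
\]
\end{corollary}

\begin{proof}
The upper bound is \eqref{e:upper}. For $m<n/4$ the lower bound is
Theorem~\ref{t:alltwo}. For $m\ge n/4$, take $m$ MOLS from the field of order
$n$ and rename their symbols, obtaining $(n!)^m\ge2^{n^2/4}$ lists.
\end{proof}

For general $n$, only a small power of $n$ columns is known to be attainable.
We can transfer Theorem~\ref{t:alltwo} to a range of this kind by using
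subarrays. We have not tried to optimise the exponent $1/33$.

\begin{theorem}\label{t:alln}
As $n\to\infty$, we have $\I(k,n)\ge2^{(1/16-o(1))n^2}$ uniformly for
$3\le k\le n^{1/33}$.
\end{theorem}

\begin{proof}
Beth \cite{Bet83} proved that there are at least $x^{1/14.8}$ MOLS of every
sufficiently large order $x$. So there is an integer constant $c$ such that an
$\OA(k+1,x)$ exists for all $x\ge h=ck^{15}$. Let $w$ be the least power of $2$
with $w\ge4k$, and put
\[
m=wh,\qquad t=\lfloor n/m\rfloor-1,\qquad u=n-mt.
\]
Then $m=O(k^{16})=o(\sqrt n)$ and $m\le u<2m$, so $u=o(t)$. For large $n$, each
of $m+1$, $t$ and $u$ is at least $h$.

Wilson's construction \cite{Wil74} builds an $\OA(k,mt+u)$ from an
$\OA(k+1,t)$, an $\OA(k,m)$, an $\OA(k,m+1)$ and an $\OA(k,u)$, provided that
$u\le t$. The result contains $t(t-u)$ row-disjoint copies of the $\OA(k,m)$.
We take this $\OA(k,m)$ to be the direct product of an $\OA(k,h)$ and an
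$\OA(k,w)$. We obtain an $\OA(k,n)$ with
\[
t(t-u)h^2=(1-o(1))\,n^2/w^2
\]
row-disjoint subarrays of order $w$.

Each subarray can be replaced by any $\OA(k,w)$ that uses the same symbols in
each column. By Theorem~\ref{t:alltwo}, there are at least $2^{w^2/16}$ choices
for its set of rows. This gives $2^{(1/16-o(1))n^2}$ arrays with different sets
of rows. An isomorphism class contains at most $k!\,(n!)^k=2^{o(n^2)}$ of them.
\end{proof}

\section{Projective planes}\label{s:planes}

The arrays in Theorem~\ref{t:main}(i) have more than half of the columns needed
for a projective plane. One might hope either to complete them, or to switch in
the same way in arrays with more columns. In this section we show that neither
is possible.

A \emph{partial transversal} of an orthogonal array is a set of rows, no two of
which agree in any column. If a column can be added to an $\OA(k,n)$, then each
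symbol in the new column marks a partial transversal of size $n$.

\begin{theorem}\label{t:maximal}
Let $n=2^D$ with $D$ even, and let $A$ be any of the $\OA(n/2+1,n)$ constructed
in Theorem~$\ref{t:main}$. Every partial transversal of $A$ has at most $4D+4$
rows. Hence, for $n\ge64$, the corresponding set of MOLS is maximal.
\end{theorem}

\begin{proof}
Let $e_0,\dots,e_t$ be rows of a partial transversal that have the same level.
The same symbol permutations were applied to all of them, so for $i\ne j$ the
vector $e_i+e_j$ lies in no member of the partial spread. By
Lemma~\ref{l:kerdock}, $Q(e_i+e_j)=1$.

Put $f_i=e_i+e_0$ for $i\in[1,t]$. Then $B(f_i,f_i)=0$, while
$B(f_i,f_j)=1+1+1=1$ for $i\ne j$. The Gram matrix of $f_1,\dots,f_t$ is
therefore the sum of the identity matrix and the all-ones matrix, and has rank
at least $t-1$. Its rank is at most $\dim E=2D$, so $t+1\le2D+2$. There are two
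levels, which gives the bound. Lastly, $4D+4<2^D$ when $D\ge6$.
\end{proof}

A \emph{switch} in an orthogonal array interchanges two symbols in one column,
at some but not all of their occurrences, in such a way that the result is
again an orthogonal array. A standard style of counting shows that our arrays
have as many columns as any array that admits a switch.

\begin{theorem}\label{t:threshold}
If an $\OA(k,n)$ admits a switch, then $k\le n/2+1$.
\end{theorem}

\begin{proof}
Let $T$ and $T'$ be the sets of rows that contain the two symbols in the chosen
column, and let $S\subseteq T$ and $S'\subseteq T'$ be the rows that change.
Consider any other column. Each of $T$, $T'$ and $(T\setminus S)\cup S'$
contains every symbol exactly once in that column. So $S$ and $S'$ contain the
same symbols there, and so do $T\setminus S$ and $T'\setminus S'$. In
particular, $0<|S|=|S'|<n$.

A fixed row of $S$ agrees with some row of $S'$ in each of the $k-1$ other
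columns. These rows of $S'$ are distinct, because two rows agree at most once.
Thus $|S'|\ge k-1$. The same argument gives $|T'\setminus S'|\ge k-1$, and
hence $n\ge2(k-1)$.
\end{proof}

\section{Parity of large orthogonal arrays}\label{s:parity}

We first recall what we need from \cite{FHW18}. Index the rows of an $\OA(k,n)$
by $\Lambda^2$. For distinct columns $i$ and $j$, let $\sigma_{ij}$ be the
permutation of $\Lambda^2$ that sends each row to its pair of entries in those
columns, and let $\pi(\sigma_{ij})\in\Z_2$ be its parity. The
\emph{$\tau$-parity} of the array consists of the sums
$\tau^c_{ij}=\pi(\sigma_{ci})+\pi(\sigma_{cj})$. These include the row, column
and symbol parities of the associated Latin squares.

We always have $\pi(\sigma_{ji})=\pi(\sigma_{ij})+\binom n2$, so the
$\tau$-parity is an affine function of the vector
\[
p=\big(\pi(\sigma_{ij})\big)_{i<j}\in\Z_2^{\binom k2}.
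\]
By \cite[\S2.3 and Thm~4.2]{FHW18}, this function is two-to-one, and its image
is the set of plausible $\tau$-parities. As in \cite{FHW18}, let $\BB(k,n)$ be
$\log_2$ of the number of $\tau$-parities attained by arrays $\OA(k,n)$.

To change parities we replace the linear level function by the quadratic form
itself. For the rest of this section $r=2^s$, where $s\ge3$ is odd, and $\U$ is
an orthogonal partial spread. A \emph{point} of a vector space is a
$1$-dimensional subspace. For each $j\in[1,k]$ choose a set $S_j$ of points of
$E/U_j$. The \emph{twisted array} has the following entry in row $e$ and column
$j$:
\[
\begin{cases}
Q(e)e+U_j&\text{if $Q(e)\ne0$ and $e+U_j$ spans a point in $S_j$},\\
e+U_j&\text{otherwise}.
\end{cases}
\]
For $i\ne j$ we have $E=U_i\oplus U_j$. So every symbol in column $i$ has a
unique representative in $U_j$, and vice versa.

\begin{lemma}\label{l:twist}
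The twisted array is an $\OA(k,n)$. Its value of $\pi(\sigma_{ij})$ differs
from that of $A(\U)$ by
\begin{equation}\label{e:change}
\sum_a\sum_bB(a,b)^{r-1}\in\Z_2,
\end{equation}
where $a\in U_j$ runs over one non-zero representative of each point in $S_i$,
and $b\in U_i$ runs over one non-zero representative of each point in $S_j$.
\end{lemma}

\begin{proof}
Write a row as $e=a+b$, with $a\in U_j$ and $b\in U_i$. Its entries in columns
$i$ and $j$ of $A(\U)$ are represented by $a$ and $b$, and $Q(e)=B(a,b)$. Let
$\Psi$ be the map that takes this pair of entries to the corresponding pair in
the twisted array. We must show that $\Psi$ is a permutation, and find its
parity.

The pairs with $B(a,b)=0$ are fixed. The other pairs fall into sets
$K^*a\times K^*b$, each of which $\Psi$ maps into itself. Consider one such
set, scaled so that $B(a,b)=1$. Let $\alpha$ be $1$ if $a$ represents a point
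in $S_i$, and $0$ otherwise. Define $\beta$ likewise from $b$ and $S_j$. Let
$g$ generate $K^*$, and label the pair $(g^xa,g^{t-x}b)$ by
$(x,t)\in\Z_{r-1}^2$. The value of $Q$ on the corresponding row is $g^t$, so
$\Psi$ acts by
\[
(x,t)\mapsto\big(x+\alpha t,\;(1+\alpha+\beta)t\big).
\]
Since $s\ge3$ is odd, $r-1\equiv7\pmod{24}$. In particular $1$, $2$ and $3$ are
units in $\Z_{r-1}$, and so this map is a permutation.

The shear $(x,t)\mapsto(x+\alpha t,t)$ has odd order, so it is even. It is
followed by multiplication of $t$ by $1+\alpha+\beta$, performed once for each
of the $r-1$ values of $x$. By the Zolotarev--Frobenius theorem \cite{DS76},
the sign of multiplication by a unit $c$ modulo an odd number $\ell$ is the
Jacobi symbol $(\frac c\ell)$. For $\ell\equiv7\pmod{24}$ we have
$(\frac1\ell)=(\frac2\ell)=1$ and $(\frac3\ell)=-1$. As $r-1$ is odd, $\Psi$ is
odd on $K^*a\times K^*b$ exactly when $\alpha=\beta=1$. The sum
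\eqref{e:change} counts these sets modulo $2$.
\end{proof}

The extra relations for projective planes in \cite[Thm~5.1]{FHW18} make it
impossible to alter just one coordinate of $p$. By contrast,
Lemma~\ref{l:twist} allows this in arrays with linearly many columns.

\begin{theorem}\label{t:linear}
Let $n$ be a power of $64$ and let $3\le k\le n/8+1$. Any linear equation over
$\Z_2$, homogeneous or not, that holds for the $\tau$-parity of every
$\OA(k,n)$ holds for every plausible $\tau$-parity.
\end{theorem}

\begin{proof}
Take $r=8$, and let $\U$ consist of $k$ members of the partial spread in
Lemma~\ref{l:kerdock}. Given $i<j$, choose $a\in U_j$ and $b\in U_i$ with
$B(a,b)\ne0$, which is possible because $B$ is non-degenerate. Let $S_i$ and
$S_j$ consist of the single points represented by $a$ and $b$ respectively, and
let the other sets be empty. By Lemma~\ref{l:twist}, twisting changes the
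coordinate $(i,j)$ of $p$ and no other. Thus the attained vectors $p$ affinely
span $\Z_2^{\binom k2}$. It follows that every plausible $\tau$-parity is an
affine combination of attained ones.
\end{proof}

Reordering the columns and renaming the symbols of a single array produces only
$2^{O(n\log n)}$ different $\tau$-parities \cite[Thm~4.1]{FHW18}. Twisting
produces many more.

\begin{theorem}\label{t:bits}
Fix an odd $s\ge3$ and let $r=2^s$. For all sufficiently large even $D$, if
$n=r^D$ and $k=n/r+1$, then
\[
\BB(k,n)\ge\lfloor k/2\rfloor D^s-1.
\]
In particular, $\BB(k,n)=\Omega(n\log^sn)$.
\end{theorem}

\begin{proof}
Let $\U$ be the partial spread in Lemma~\ref{l:kerdock}. For $j\in[1,k]$, let
$G_j$ be the $\F_2$-span of the functions $U_j\to\F_2$ of the form
$a\mapsto B(a,f)^{r-1}$, where $f\in E$. The form $B$ identifies $E/U_j$ with
the dual of $U_j$. In dual coordinates,
\[
B(a,f)^{r-1}=\prod_{t=0}^{s-1}\sum_{l=1}^D(a_lf_l)^{2^t}=\sum_\mu\mu(a)\mu(f),
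\]
where $\mu$ runs over the $D^s$ monomials
$X_{l_0}X_{l_1}^2\cdots X_{l_{s-1}}^{2^{s-1}}$. These monomials are distinct
and have degree less than $r$ in each variable, so they are linearly
independent as functions on $K^D$. Hence the matrix
$\big(B(a,f)^{r-1}\big)_{a,f}$ has rank $D^s$ over $K$, and so also over
$\F_2$. That is, $\dim G_j=D^s$.

The displayed product has $s$ factors, each $\F_2$-linear in $a$. So every
member of $G_j$ is a Boolean polynomial of degree at most $s$. By the minimum
distance of Reed--Muller codes \cite[Ch.~13]{MS77}, a non-zero member of $G_j$
takes the value $1$ on at least a proportion $2^{-s}=1/r$ of $U_j$.

Let $h=\lceil k/2\rceil$, and choose $e_1,\dots,e_h\in E$ independently and
uniformly at random. For $i\le h<j$, let $a_{ij}\in U_j$ represent $e_i+U_i$.
For fixed $j$, the vectors $a_{1j},\dots,a_{hj}$ are independent and uniform in
$U_j$. The probability that, for some $j>h$, a non-zero member of $G_j$
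vanishes on all of them is at most
\[
k\,2^{D^s}(1-1/r)^h.
\]
This is less than $1$ for large $D$, because $h>r^{D-1}/2$. So we can fix
$e_1,\dots,e_h$ such that the evaluation map
$g\mapsto\big(g(a_{1j}),\dots,g(a_{hj})\big)$ is injective on $G_j$ for every
$j>h$.

For $i\le h$, let $S_i$ consist of the point spanned by $e_i+U_i$, or be empty
if $e_i\in U_i$. For $j>h$, Lemma~\ref{l:twist} shows that twisting changes
$\pi(\sigma_{ij})$ by $g_j(a_{ij})$. Here $g_j$ is the sum of the functions
$a\mapsto B(a,f)^{r-1}$, with one $f$ representing each point in $S_j$. By
choosing $S_j$ we can make $g_j$ any member of $G_j$, independently for each
$j>h$. So at least $2^{(k-h)D^s}$ vectors $p$ are attained, and these give at
least half as many $\tau$-parities.
\end{proof}

\section{Concluding remarks}

We have shown that a set of MOLS can contain a constant proportion of the
largest possible number of squares and still be highly flexible. For $n$ a
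power of $4$, Theorems~\ref{t:main} and~\ref{t:alltwo} combine with
\eqref{e:upper} to give $\log\I(k,n)=n^{2+o(1)}$ for every $k\in[3,n/2+1]$. The
correct power of $\log n$ remains to be found.

Our results answer only part of the question in \cite{FHW18}. When $k=n/2+1$
there are $2^{n^2/8+O(n)}$ plausible $\tau$-parities, which by \eqref{e:main}
is far fewer than the number of isomorphism classes. So a shortage of arrays
cannot force further restrictions there. Theorem~\ref{t:linear} excludes
further linear restrictions for $k\le n/8+1$ when $n$ is a power of $64$.
However, we have not shown that every plausible $\tau$-parity is attained for
any $k$ proportional to $n$. Theorem~\ref{t:bits} is still far below the upper
bound $\BB(k,n)\le\binom k2-1$.

Characteristic $2$ is used in the constructions of \S\ref{s:count}, but nowhere
in \S\ref{s:switch}. Over any finite field, the $2\times2$ alternating matrices
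give an orthogonal partial spread with $r+1$ members, so
Theorem~\ref{t:main}(ii) holds with $D=2$ for every prime power $r$. We do not
know whether there are odd orders for which $\log\I(k,n)=n^{2+o(1)}$ with $k$
proportional to $n$.

Finally, Theorem~\ref{t:threshold} shows that switches on two symbols stop at
exactly $k=n/2+1$, but it does not exclude trades that involve more symbols. It
would be interesting to know whether $\I(k,n)$ can be as large as
$2^{\Omega(n^2)}$ when $k\ge(1/2+\varepsilon)n$. In the other direction, a
proof that $\I(n+1,n)=2^{o(n^2)}$ would show that almost none of the parities
permitted for projective planes in \cite{FHW18} actually occur.

\end{document}
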